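\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mt}{\operatorname{mt}}

\title{On mortality and synchronization\\ in finite matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns finite monoids of rational matrices, where zero products take the place that synchronizing words have in automata theory.
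We study the length of a shortest zero product of the generators as a function of the dimension $n$.
In 1992, extending \v Cern\'y's conjecture, Rystsov conjectured that this length is at most $n^2$, and the weaker bound $O(n^2)$ has also remained open.
We disprove both.
For every $n$ we construct three $n\times n$ matrices whose products have all their entries in $\{-1,0,1\}$ and whose shortest zero product has length at least $n^3/108$.
With two matrices we obtain $n^3/216$.
The cubic order is exact in a class that contains these examples and those coming from deterministic automata.
\end{abstract}

\section{Introduction}

Mortality of matrices and synchronization of automata are closely related notions.
A set of $n\times n$ matrices is \emph{mortal} if some product of its elements is the zero matrix.
The least length of such a product is the \emph{mortality threshold} of the set.
Mortality is undecidable for $3\times3$ integer matrices \cite{Paterson}, so that the threshold cannot be bounded in terms of $n$ alone.
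The situation changes if the matrices are rational and generate a finite monoid.

A complete deterministic automaton is \emph{synchronizing} if some word sends all its states to a single one.
\v Cern\'y's conjecture asserts that, for $n+1$ states, such a word can be found with length at most $n^2$ (see \cite{Cerny,Volkov}).
The synchronizing words of the automaton are exactly the zero products in a suitable finite monoid of rational $n\times n$ matrices.
In \cite{Rys92}, Rystsov conjectured that the bound $n^2$ holds for every mortal set of $n\times n$ matrices generating a finite monoid.

This is known to fail over finite fields, where the finiteness hypothesis is automatic \cite{LMT}.
Over the rationals, Almeida and Steinberg \cite{AS} proved the upper bound $(2n-1)^{n^2}$ for $n\geq2$, which Kiefer and Ryzhikov \cite{KR} lowered to $3^{n^2}$.
For nonnegative integer matrices, Kiefer and Mascle \cite{KM} obtained $O(n^5)$, and Chandelkar and Chadha \cite{CC} obtained $4n^2-3n$ under a further hypothesis on the cycles of the underlying graph.
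The known lower bounds are quadratic and come from deterministic automata \cite{Cerny,Rys97}.
In \cite[Section~2]{KR}, $\Omega(n^2)$ is reported as the best lower bound, and Rystsov's conjecture, in the form $O(n^2)$, as not disproved.

In this paper we show that the conjecture is false over the rationals, by a factor of order $n$.

Denote by $M_\cF(n,d)$ the largest mortality threshold of a mortal set of at most $d$ rational $n\times n$ matrices generating a finite monoid.
Denote by $P(m,d)$ the largest number of letters that may be needed to send two given states into a given set of states, in a complete deterministic automaton with $m$ states and $d$ letters.
Our main result connects the two parameters: for all $k\geq2$,
\[
  M_\cF\bigl(2(m+k-1),\,d+1\bigr)\geq k\,\bigl(P(m,d)+1\bigr).
\]
Here $k$ enters the dimension additively and the length multiplicatively.
Since $P(m,d)$ is quadratic in $m$, we obtain, for all $n$,
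\[
  M_\cF(n,3)\geq \frac{n^3}{108}.
\]
All the matrices of the monoids that we construct have entries in $\{-1,0,1\}$.
For even $n\geq10$ these monoids are moreover irreducible.

The construction starts from an idea of Carpi and D'Alessandro \cite{CD}, who bounded the length of synchronizing pairs of complete codes by that of incompletable words of finite sets.
They add one letter to an automaton, designed so that it helps to destroy all paths only after the active states have been driven into a prescribed set.
Their automaton is in general ambiguous, and then its matrices generate an infinite monoid.
Our contribution is a weighted form of the added letter, based on a cube root of unity.
It keeps the monoid finite and allows a single copy of the automaton to be used $k$ times in succession.

In the second part of the paper we treat two generators, proving that
\[
  M_\cF(n,2)\geq \frac{n^3}{216}.
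\]
We also describe a class of monoids, containing our examples and those given by deterministic automata, in which the largest mortality threshold is $\Theta(n^3)$.

Section~\ref{sec:prel} collects the facts that we need on matrices, roots of unity and automata.
Section~\ref{sec:main} contains the main result and the disproof of the conjecture.
Section~\ref{sec:binary} deals with two generators and Section~\ref{sec:upper} with the matching upper bound.
Some open questions are listed in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prel}

We fix here our notation and recall a few elementary facts.
General references are \cite{BR} for linear representations and \cite{Volkov} for synchronizing automata.

\subsection{Finite and mortal representations}

Let $A$ be a finite alphabet.
We write $A^*$ for the free monoid on $A$, $\epsilon$ for the empty word and $|w|$ for the length of a word $w$.
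A \emph{representation} of dimension $n\geq1$ on $A$ is a monoid morphism $\mu:A^*\to\QQ^{n\times n}$.
Matrices act on row vectors, and we abbreviate $v\mu(w)$ to $vw$.
The representation is \emph{irreducible} if $\{0\}$ and $\QQ^n$ are the only subspaces of $\QQ^n$ invariant under all letters.

\begin{definition}
A representation $\mu$ is \emph{finite} if the monoid $\mu(A^*)$ is finite.
A word $w$ is \emph{mortal} if $\mu(w)=0$.
If such a word exists, then $\mu$ is called \emph{mortal}, and the least length of a mortal word is its \emph{mortality threshold} $\mt(\mu)$.
\end{definition}

Let $\cL$ be a class of representations.
We denote by $M_\cL(n,d)$ the supremum of $\mt(\mu)$ over the mortal representations $\mu\in\cL$ of dimension $n$ on a $d$-letter alphabet, and we put $M_\cL(n)=\sup_d M_\cL(n,d)$.
We write $\cF$ for the class of finite representations.
We write $\cT$ for the class of those $\mu$ such that, for \emph{every} word $w$, all entries of $\mu(w)$ belong to $\{-1,0,1\}$.
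Clearly $\cT\subseteq\cF$.

Bordering the matrix of each letter with a zero row and a zero column does not change the threshold, and neither does duplicating a letter.
Hence $M_\cT(n,d)$ is nondecreasing in both arguments.
A nilpotent Jordan block shows that
\begin{equation}
\label{eq:jordan}
  M_\cT(n,d)\geq n .
\end{equation}

The following classical lemma goes back to Sch\"utzenberger (see \cite{BR}).

\begin{lemma}
\label{lem:chain}
Let $A^*$ act linearly on a vector space of dimension $N$ over any field.
Let $v$ be a vector and $\varphi$ a linear form.
If $\varphi(vw)\neq0$ for some word $w$, then this happens for a word of length at most $N-1$.
\end{lemma}

\begin{proof}
Let $W_j$ be the span of the vectors $vw$ with $|w|\leq j$.
If $W_j=W_{j+1}$, then $W_j$ is invariant and contains every $vw$.
Since $\dim W_0=1$, this occurs for some $j\leq N-1$, and then $\varphi$ does not vanish on $W_j$.
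\end{proof}

\subsection{Sixth roots of unity}

Let $\omega$ be a primitive cube root of unity, so that $1+\omega+\omega^2=0$, and let $K=\QQ(\omega)$.
The sixth roots of unity form the multiplicative group
\[
  G=\{\pm1,\ \pm\omega,\ \pm(1+\omega)\}.
\]
We put $G_0=G\cup\{0\}$.
Our construction rests on the following property: for $\alpha,\beta\in\{0,1\}$,
\begin{equation}
\label{eq:or}
  \alpha+\omega\beta\in G_0,
  \qquad\text{and}\qquad
  \alpha+\omega\beta=0\iff\alpha=\beta=0 .
\end{equation}
Thus the modulus of the linear form $\alpha+\omega\beta$ is the Boolean disjunction of $\alpha$ and $\beta$.
Its square $\alpha+\beta-\alpha\beta$ is a specialization of the quadratic polynomial for the function ``not all equal'' used by Nisan and Szegedy \cite{NS}.

\begin{lemma}
\label{lem:scalars}
Let $A^*$ act by $K$-linear maps on a $K$-vector space $V$ with basis $b_1,\ldots,b_N$.
Suppose that all coordinates of all vectors $b_iw$, $w\in A^*$, belong to $G_0$.
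Then the same action, written in the $\QQ$-basis $b_1,\omega b_1,\ldots,b_N,\omega b_N$, is a representation of dimension $2N$ in the class $\cT$.
\end{lemma}

\begin{proof}
Since $\omega G_0=G_0$, the $K$-coordinates of both $b_iw$ and $(\omega b_i)w$ belong to $G_0$.
Every element of $G_0$ has the form $\alpha+\beta\omega$ with $\alpha,\beta\in\{-1,0,1\}$.
\end{proof}

Explicitly, the rational matrices are obtained from those over $K$ by the substitution
\begin{equation}
\label{eq:block}
  \alpha+\beta\omega\ \longmapsto\
  \begin{pmatrix}\alpha&\beta\\-\beta&\alpha-\beta\end{pmatrix}.
\end{equation}

\subsection{Synchronizing automata and pairs of states}

By an \emph{automaton} we always mean a complete deterministic one, that is, a triple $\cA=\langle Q,A,\delta\rangle$ with $Q$ a finite set and $\delta:Q\times A\to Q$ a map.
The state reached from $x$ by reading the word $w$ is denoted by $xw$.
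A word $w$ is \emph{synchronizing} if $Qw$ has exactly one element.

\begin{example}
\label{ex:dfa}
Let $\cA$ have $n+1$ states.
Words act on the rational space with basis $(e_x)_{x\in Q}$ by $e_xw=e_{xw}$.
The differences $e_x-e_y$ span an invariant subspace of dimension $n$, and a word annihilates this subspace if and only if it is synchronizing.
So $\cA$ defines a finite representation of dimension $n$ whose mortal words are the synchronizing words of $\cA$.
\end{example}

For $m\geq2$, the \emph{\v Cern\'y automaton} $\cC_m$ has state set $\ZZ/m\ZZ$ and two letters $a,b$.
The letter $a$ sends $x$ to $x+1$.
The letter $b$ sends $0$ to $1$ and fixes all other states.
The shortest synchronizing words of $\cC_m$ have length $(m-1)^2$ \cite{Cerny}, so that Example~\ref{ex:dfa} gives $M_\cF(n,2)\geq n^2$.

We shall only need to control two states at a time.

\begin{definition}
Let $p,q$ be states of an automaton $\cA$ and let $Z$ be a set of states.
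A word $w$ \emph{gathers} $p,q$ in $Z$ if $pw\in Z$ and $qw\in Z$.
When such a word exists, its least length is denoted by $\ell_\cA(p,q,Z)$.
We denote by $P(m,d)$ the maximum of these numbers over all automata with $m$ states and $d$ letters.
\end{definition}

The following property of the \v Cern\'y automaton is well known.
We include a proof.

\begin{proposition}
\label{prop:cerny}
Let $m\geq2$ and $g=\lfloor m/2\rfloor$.
In $\cC_m$, the states $p=1$ and $q=1+g$ can be gathered in $Z=\{1\}$, and every word that does so has length at least $\binom m2$.
In particular, $P(m,2)\geq\binom m2$.
\end{proposition}

\begin{proof}
The word $a^{m-1}b$ fixes $1$ and sends every other state $x$ to $x-1$.
Hence $(a^{m-1}b)^g$ gathers $p,q$ in $Z$.

Now let $w$ be any word gathering $p,q$ in $Z$.
We follow the two states by means of integers $X$ and $Y$, initially equal to $1$ and $1+g$.
The letter $a$ adds $1$ to both.
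The letter $b$ adds $1$ to each of them that is a multiple of $m$, and we call this a \emph{jump} of that integer.
The residues of $X$ and $Y$ modulo $m$ are then the current states.

Let $u$ be the shortest prefix of $w$ such that $pu=qu$.
Each letter changes $Y-X$ by at most $1$, so that after reading $u$ this difference equals $0$ or $m$.
Observe that different jumps of the same integer start from different positive multiples of $m$, and that no letter increases $X$ or $Y$ by more than $1$.

If the final difference is $0$, then $X$ has made at least $g$ jumps.
Its final value is at least $gm+1$, whence $|u|\geq gm\geq\binom m2$.
If the final difference is $m$, then $Y$ has made at least $m-g$ jumps.
Its final value is at least $(m-g)m+1$, whence
\[
  |u|\geq(m-g)m-g=m^2-g(m+1)\geq m^2-\frac{m(m+1)}2=\binom m2 .\qedhere
\]
\end{proof}

\section{The main result}
\label{sec:main}

For rational matrices, the conjecture of Rystsov \cite{Rys92} states that $M_\cF(n)\leq n^2$.
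By Example~\ref{ex:dfa}, it implies \v Cern\'y's conjecture.
The following weaker form, which is the one recorded in \cite{KR}, would still give a quadratic bound for synchronizing words.

\begin{conjecture}[Rystsov's conjecture]
\label{conj}
$M_\cF(n)=O(n^2)$.
\end{conjecture}

We shall refute it by means of the following inequality.

\begin{proposition}
\label{prop:main}
For all $m,d\geq1$ and $k\geq2$,
\[
  M_\cT\bigl(2(m+k-1),\,d+1\bigr)\geq k\,\bigl(P(m,d)+1\bigr).
\]
\end{proposition}

We postpone the proof and first draw the consequences.
Together with Proposition~\ref{prop:cerny}, the inequality gives, for $m,k\geq2$,
\begin{equation}
\label{eq:three}
  M_\cT\bigl(2(m+k-1),\,3\bigr)\geq k\left(\binom m2+1\right).
\end{equation}
For instance, $m=36$ and $k=18$ yield three matrices of dimension $106$ with mortality threshold at least $11358$, whereas $106^2=11236$.
In general, taking $m$ close to $2k$ leads to the following theorem.

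\begin{theorem}
\label{thm:cubic}
For every $n\geq1$,
\[
  M_\cF(n)\geq M_\cT(n,3)\geq\frac{n^3}{108}.
\]
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
For $n<10$ the claim follows from (\ref{eq:jordan}).
Let $n\geq10$, and put $N=\lfloor n/2\rfloor+1$ and $s=(2N-1)/6$.
Then $s\geq n/6$ and $s\geq11/6$.
Choose an integer $k=s+\eta$ with $|\eta|\leq1/2$, and let $m=N-k$, so that $m-\frac12=2s-\eta$.
We have $m,k\geq2$ and $2(m+k-1)=2\lfloor n/2\rfloor\leq n$.
Since $\binom m2+1=\frac12(m-\frac12)^2+\frac78$, inequality (\ref{eq:three}) gives
\begin{align*}
  M_\cT(n,3)
  &\geq\tfrac12(s+\eta)(2s-\eta)^2+\tfrac78(s+\eta)\\
  &=2s^3-\tfrac32s\eta^2+\tfrac12\eta^3+\tfrac78(s+\eta)\\
  &\geq2s^3+\tfrac12(s-1)\ \geq\ 2s^3\ \geq\ \frac{n^3}{108}.\qedhere
\end{align*}
\end{proof}

A matrix with entries in $\{-1,0,1\}$ is zero over one field if and only if it is zero over all fields.
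So the same matrices are counterexamples over every field.

\subsection{Proof of Proposition \ref{prop:main}}

Let $\cA=\langle Q,A,\delta\rangle$ be an automaton with $m$ states and $d$ letters.
Let $p,q$ be states that can be gathered in a set $Z\subseteq Q$, and put $\ell=\ell_\cA(p,q,Z)$.
Fix $k\geq2$ and a letter $c\notin A$, and let $A'=A\cup\{c\}$.

\begin{lemma}
\label{lem:key}
There is a mortal representation $\mu\in\cT$ of dimension $2(m+k-1)$ on the alphabet $A'$ such that
\[
  k(\ell+1)\leq\mt(\mu)\leq k(\ell+1)+1 .
\]
\end{lemma}

Proposition~\ref{prop:main} follows on choosing $\cA,p,q,Z$ with $\ell=P(m,d)$.
It remains to construct $\mu$.

Let us first explain how the construction derives from that of Carpi and D'Alessandro \cite[Section~3]{CD}.
Their new letter leads to a distinguished state from every state outside a certain set, and from no state inside it.
A single active state outside the set is therefore enough to keep the distinguished state active.
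Our letter $c$ does the same for the set $Z$.
If paths were counted in the usual way, two active states outside $Z$ would produce a factor $2$, and iteration would make the monoid infinite.
We give the two active states the weights $1$ and $\omega$ instead.
By (\ref{eq:or}), the factor is then a root of unity, unless both states lie in $Z$.

Let $V$ be the $K$-vector space of dimension $m+k-1$ with basis
\[
  e_x\quad(x\in Q),\qquad f_1,\ldots,f_{k-1},
\]
and define the further vector
\[
  f_0=e_p+\omega e_q .
\]
The subscripts of the vectors $f_i$ are read modulo $k$; in particular $f_k=f_0$.
The vectors $f_0,\ldots,f_{k-1}$ are linearly independent, and we denote their $K$-span by $F$.
Put $\chi(x)=0$ for $x\in Z$ and $\chi(x)=1$ for $x\in Q\setminus Z$.
We let the letters of $A'$ act $K$-linearly on $V$ by
\begin{equation}
\label{eq:action}
\begin{aligned}
  e_xa&=e_{xa}, &\qquad f_ia&=f_i \qquad(a\in A),\\
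  e_xc&=\chi(x)f_1, &\qquad f_ic&=f_{i+1},
\end{aligned}
\end{equation}
for $x\in Q$ and $1\leq i\leq k-1$.
Let $\mu$ be the rational representation of dimension $2(m+k-1)$ obtained from this action by the substitution (\ref{eq:block}).

One may think of $f_1,\ldots,f_{k-1}$ as the places of a queue.
The letter $c$ empties the automaton into the back of the queue and, at the same time, loads the front of the queue on the states $p$ and $q$.

\begin{lemma}
\label{lem:finite}
The representation $\mu$ belongs to $\cT$.
In particular, it is finite.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of the vectors
\[
  \gamma e_x,\qquad \gamma(e_x+\omega e_y),\qquad \gamma f_i,
\]
with $\gamma\in G_0$, $x,y\in Q$ and $1\leq i\leq k-1$.
The case $x=y$ is allowed.
As $1+\omega\in G$, all coordinates of the vectors of $\Omega$ belong to $G_0$.

The set $\Omega$ contains the basis of $V$, and each letter of $A$ clearly maps it into itself.
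So does $c$.
Indeed, $e_xc$ is $0$ or $f_1$, the vector $f_ic$ is a basis vector or $e_p+\omega e_q$, and
\[
  (e_x+\omega e_y)c=\bigl(\chi(x)+\omega\chi(y)\bigr)f_1
\]
belongs to $\Omega$ by (\ref{eq:or}).
Thus every word maps the basis into $\Omega$, and Lemma~\ref{lem:scalars} applies.
\end{proof}

For $u\in A^*$ put
\[
  \lambda(u)=\chi(pu)+\omega\chi(qu).
\]
By (\ref{eq:or}), we have $\lambda(u)=0$ if $u$ gathers $p,q$ in $Z$, and $\lambda(u)\in G$ otherwise.

\begin{lemma}
\label{lem:product}
Let $j\geq0$, $u_0,\ldots,u_{j-1}\in A^*$ and $0\leq i\leq k-1$.
Then
\[
  f_i\,u_0c\,u_1c\cdots u_{j-1}c
  =\Biggl(\ \prod_{\substack{0\leq t<j\\ k\,\mid\,i+t}}\lambda(u_t)\Biggr)f_{i+j}.
\]
\end{lemma}

\begin{proof}
Let $u\in A^*$.
By (\ref{eq:action}), we have $f_iuc=f_{i+1}$ for $1\leq i\leq k-1$, while
\[
  f_0uc=(e_{pu}+\omega e_{qu})c=\lambda(u)f_1 .
\]
The formula follows by induction on $j$.
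\end{proof}

The last step shows that a gathering word has to occur in each residue class modulo $k$.
Residue classes are used in a similar way in the quadratic lower bounds for incompletable words of uniform codes (see \cite{Prib} and \cite[Section~5]{CC}).

\begin{lemma}
\label{lem:length}
The representation $\mu$ has a mortal word of length $k(\ell+1)+1$, and none of length less than $k(\ell+1)$.
\end{lemma}

\begin{proof}
Let $z\in A^*$ be a word of length $\ell$ gathering $p,q$ in $Z$.
By (\ref{eq:action}) we have $Vc\subseteq F$, and by Lemma~\ref{lem:product} the word $(zc)^k$ annihilates $F$.
Hence $c(zc)^k$ is mortal.

Conversely, let $w$ be a mortal word and write
\[
  w=u_0c\,u_1c\cdots u_{j-1}c\,u_j,\qquad j\geq0,\quad u_0,\ldots,u_j\in A^* .
\]
The word $u_j$ annihilates none of $f_0,\ldots,f_{k-1}$.
Indeed, it fixes $f_1,\ldots,f_{k-1}$, and $f_0u_j=e_{pu_j}+\omega e_{qu_j}$ is nonzero even if $pu_j=qu_j$.

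Let $0\leq i\leq k-1$.
Since $f_iw=0$, the scalar factor in Lemma~\ref{lem:product} must vanish.
So there is an index $t<j$ with $t\equiv-i\pmod k$ and $\lambda(u_t)=0$.
The word $u_t$ gathers $p,q$ in $Z$, and therefore $|u_tc|\geq\ell+1$.
Different values of $i$ give different indices $t$.
It follows that $|w|\geq k(\ell+1)$.
\end{proof}

Lemmas~\ref{lem:finite} and~\ref{lem:length} prove Lemma~\ref{lem:key}, and with it Proposition~\ref{prop:main}.

\medskip

The upper bounds of \cite{AS,KR} are obtained by reduction to irreducible representations.
The conjecture fails for these as well.

\begin{proposition}
\label{prop:irr}
Let $\cA=\cC_m$, with $p,q,Z$ as in Proposition~\ref{prop:cerny}.
Then $\mu$ is irreducible.
Consequently, for every even $n\geq10$ there is an irreducible mortal representation in $\cT$, of dimension $n$ on three letters, with threshold at least $n^3/108$.
\end{proposition}

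\begin{proof}
Let $U\neq\{0\}$ be an invariant $\QQ$-subspace of $V$.
We first show that $U\cap F\neq\{0\}$.
Take a nonzero vector
\[
  v=\sum_{x\in Q}\alpha_xe_x+\sum_{i=1}^{k-1}\beta_if_i
\]
of $U$, and let $\sigma=\sum_x\alpha_x$.
Since $Z=\{1\}$, for all $j\geq0$ we have
\[
  va^jc=(\sigma-\alpha_{1-j})f_1+\sum_{i=1}^{k-1}\beta_if_{i+1}\ \in\ U\cap F .
\]
If all these vectors were zero, every $\beta_i$ would vanish and every $\alpha_x$ would equal $\sigma$.
Then $\sigma=m\sigma$, so that $\sigma=0$ and $v=0$, a contradiction.

As $p\in Z$ and $q\notin Z$, we have $\lambda(\epsilon)=\omega$.
Thus $c$ permutes the lines $Kf_i$ cyclically, and $f_0c^k=\omega f_0$.
Applying a power of $c$ to a nonzero vector of $U\cap F$, we find in $U$ a vector $\sum_{i=0}^{k-1}\gamma_if_i$ with $\gamma_1\neq0$.
Let $z$ gather $p,q$ in $Z$.
By Lemma~\ref{lem:product}, the word $(zc)^{k-1}$ sends this vector to $\gamma_1f_0$.
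Hence $U$ contains $\gamma_1f_0$ and $\gamma_1f_0c^k=\omega\gamma_1f_0$, and therefore the whole line $Kf_0$.

By applying powers of $c$ we see that $U$ contains every line $Kf_i$.
Since $f_0za^j=(1+\omega)e_{1+j}$, it also contains every line $Ke_x$.
Thus $U=V$.

For even $n\geq10$, the integers $m,k$ chosen in the proof of Theorem~\ref{thm:cubic} satisfy $2(m+k-1)=n$.
This gives the second assertion.
\end{proof}

\begin{remark}
The group $G$ cannot be replaced by $\{\pm1\}$ in this construction.
Suppose that a function $\lambda(u)=\varphi(vu)$, defined by integer matrices and vectors of dimension $m$, takes only the values $0$ and $\pm1$.
Its zeros are the words on which $1+\lambda$ is nonzero modulo $2$.
By Lemma~\ref{lem:chain}, applied in dimension $m+1$ over the field with two elements, if $\lambda$ has a zero then it has one of length at most $m$.
With values in $G_0$, the first zero can be delayed until length $\binom m2$.
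\end{remark}

\section{The binary case}
\label{sec:binary}

A single mortal matrix is nilpotent, so that $M_\cF(n,1)=n$.
In this section we show that two letters are enough for cubic growth.
Since Proposition~\ref{prop:main} adds only one letter, it suffices to start from an automaton on a one-letter alphabet.

\begin{lemma}
\label{lem:unary}
For every $h\geq2$, one has $P(2h+1,1)\geq h(h+1)-1$.
\end{lemma}

\begin{proof}
Let the letter $a$ act as the product of two disjoint cycles $(x_0,\ldots,x_{h-1})$ and $(y_0,\ldots,y_h)$.
Take $p=x_0$, $q=y_0$ and $Z=\{x_{h-1},y_h\}$.
The word $a^t$ gathers $p,q$ in $Z$ if and only if both $h$ and $h+1$ divide $t+1$.
The least such $t$ is $h(h+1)-1$.
\end{proof}

\begin{theorem}
\label{thm:binary}
For every $n\geq1$,
\[
  M_\cF(n,2)\geq M_\cT(n,2)\geq\frac{n^3}{216}.
\]
\end{theorem}

\begin{proof}
For $n<12$ we use (\ref{eq:jordan}).
Let $n\geq12$ and write $\lfloor n/2\rfloor=3h+j$, with $h\geq2$ and $j\in\{0,1,2\}$.
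Apply Proposition~\ref{prop:main} and Lemma~\ref{lem:unary} with $m=2h+1$ and $k=h+j$.
Since $2(m+k-1)=2(3h+j)\leq n$, we get
\[
  M_\cT(n,2)\geq h(h+1)(h+j).
\]
Put $\theta=(2j+1)/6$.
Then $n/6\leq h+\theta$, and in each of the three cases $\theta<1$ and $j-3\theta^2\geq-1/12$.
Therefore
\[
  h(h+1)(h+j)-(h+\theta)^3=\frac{h^2}2+(j-3\theta^2)h-\theta^3
  \geq\frac{h^2}2-\frac h{12}-1>0 ,
\]
which proves the claim.
\end{proof}

\begin{example}
Take $h=2$ and $k=2$.
In the basis $e_{x_0},e_{x_1},e_{y_0},e_{y_1},e_{y_2},f_1$, the letters $a$ and $c$ act by the matrices
\[
\begin{pmatrix}
0&1&0&0&0&0\\
1&0&0&0&0&0\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
0&0&1&0&0&0\\
0&0&0&0&0&1
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
0&0&0&0&0&1\\
0&0&0&0&0&0\\
0&0&0&0&0&1\\
0&0&0&0&0&1\\
0&0&0&0&0&0\\
1&0&\omega&0&0&0
\end{pmatrix}.
\]
For $t=0,1,\ldots,5$ the values of $\lambda(a^t)$ are
\[
  1+\omega,\quad\omega,\quad1,\quad\omega,\quad1+\omega,\quad0 .
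\]
The word $ca^5ca^5c$ is mortal, and no word of length less than $12$ is mortal.
The substitution (\ref{eq:block}) turns the two matrices into integer matrices of dimension $12$.
As in all the examples built from Lemma~\ref{lem:unary}, the first one is a permutation matrix.
\end{example}

\section{A matching upper bound}
\label{sec:upper}

The classical cubic bound for synchronizing words is obtained by merging one pair of states at a time, at a quadratic cost for each pair (see \cite{Volkov}).
We now isolate a linear condition under which this argument still works, and show that our examples satisfy it.

\begin{definition}
A representation $\mu$ of dimension $n$ is \emph{spherical} if there are a word $t$ with $|t|\leq1$, a basis $v_1,\ldots,v_r$ of the row space of $\mu(t)$, and a quadratic form $\psi$ on $\QQ^n$, such that for every $i$ and every word $w$,
\[
  v_iwt=0\qquad\text{or}\qquad\psi(v_iwt)=1 .
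\]
We denote by $\cS$ the class of finite spherical representations.
\end{definition}

\begin{lemma}
\label{lem:spherical}
The representations of Example~\ref{ex:dfa} are spherical.
So are those defined by (\ref{eq:action}) with $Z\neq Q$.
\end{lemma}

\begin{proof}
In the first case take $t=\epsilon$, the basis of the vectors $e_x-e_y$ with $y$ fixed and $x\neq y$, and let $\psi$ be half the sum of the squares of the coordinates in the basis $(e_x)_{x\in Q}$.

In the second case take $t=c$.
As $Z\neq Q$, we have $Vc=F$, and this space has the $\QQ$-basis $f_i,\omega f_i$, $0\leq i\leq k-1$.
The formula $\psi(\sum_i\gamma_if_i)=\sum_i|\gamma_i|^2$ defines a rational quadratic form on $F$, which we extend to $V$ in any way.
By Lemma~\ref{lem:product}, a word ending in $c$ sends each vector of the basis to a vector $\gamma f_j$ with $\gamma\in G_0$.
Such a vector is zero or satisfies $\psi(\gamma f_j)=1$.
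\end{proof}

\begin{proposition}
\label{prop:upper}
For every $n\geq1$,
\[
  M_\cS(n)\leq\frac{n^2(n+1)}2+n+1 .
\]
Consequently $M_\cS(n)=\Theta(n^3)$, and $M_\cS(n,d)=\Theta(n^3)$ for every $d\geq2$.
\end{proposition}

\begin{proof}
Let $\mu$ be mortal and spherical, with $t$, $v_1,\ldots,v_r$ and $\psi$ as in the definition.
Put $N=n(n+1)/2$.
We claim that for every vector $v=v_iw$, where $w$ is a word, there is a word $u$ with $|u|\leq N$ and $vut=0$.

The pairs $(\alpha,S)$, with $\alpha\in\QQ$ and $S$ a symmetric rational $n\times n$ matrix, form a space of dimension $N+1$.
Words act linearly on it by
\[
  (\alpha,S)u=\bigl(\alpha,\ \mu(u)^{\mathsf T}S\mu(u)\bigr).
\]
The number $g(u)=1-\psi(vut)$ is the value of a fixed linear form at
\[
  (1,v^{\mathsf T}v)u=\bigl(1,\ (vu)^{\mathsf T}(vu)\bigr).
\]
Since $\mu$ is spherical, $g(u)\neq0$ if and only if $vut=0$.
This holds when $u$ is mortal, so the claim follows from Lemma~\ref{lem:chain}.

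Using the claim, choose successively words $u_1,\ldots,u_r$ of length at most $N$ such that $v_iu_1t\cdots u_it=0$ for each $i$.
The vectors $v_i$ span the row space of $\mu(t)$, so that the word $tu_1t\cdots u_rt$ is mortal.
Its length is at most $1+n(N+1)$, which is the stated bound.

By Lemma~\ref{lem:spherical}, the representations used for Theorem~\ref{thm:binary} with $n\geq12$ are spherical.
They remain so after bordering with zeros or duplicating letters.
This gives the lower bounds.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that the mortality threshold of a finite monoid of rational $n\times n$ matrices can be cubic in $n$, even with two generators and with all entries in $\{-1,0,1\}$.
This settles Rystsov's conjecture in the negative.

Our examples do not come from Example~\ref{ex:dfa}, and they do not disprove \v Cern\'y's conjecture.
They show that a subcubic bound for synchronizing words cannot be deduced only from the dimension, finiteness or irreducibility of the associated representation, or from its being spherical.
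We have determined the order of $M_\cS(n)$, but not that of $M_\cF(n)$.
We close with some questions.

\begin{enumerate}
\item Is $M_\cF(n)$ bounded by a polynomial (see \cite{BHKST})? Is $M_\cF(n)=O(n^3)$?
\item Does a quadratic bound hold for finite monoids of nonnegative integer matrices?
\item Does a quadratic bound hold for finite monoids of rational matrices all of whose subgroups are trivial?
\item Do $M_\cF(n,2)$ and $M_\cF(n)$ have the same order of growth?
\item What is the least $n$ such that $M_\cF(n)>n^2$? By (\ref{eq:three}), it is at most $106$.
\end{enumerate}

\end{document}
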